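\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{Asymptotics of pattern-avoiding compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A composition of $n$ is a word of positive integers with sum $n$. We find
the asymptotic number of compositions of $n$ that avoid an arbitrary pattern
with $d\ge 3$ distinct letters, repetitions allowed. If the largest letter
of the pattern occurs once, the answer is $K\varphi^n$, where $\varphi$ is
the growth rate of the $(d-1)$-step Fibonacci numbers. Otherwise there is an
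additional explicit factor of size $n^{\Theta(\log n)}$. We also classify
the growth of compositions avoiding a finite set of such patterns. Finally,
we extend a theorem of Savage and Wilf, that the counting sequence is not
P-recursive, from permutations of length three to several infinite families
of patterns.
\end{abstract}

\maketitle

\noindent{\sc 2020 Mathematics Subject Classification}: 05A05, 05A16, 68R15.

\section{Introduction}
This paper concerns the number of integer compositions that avoid a pattern.
Savage and Wilf \cite{SW} counted them when the pattern is a permutation of
length three. To our knowledge, the asymptotic enumeration for a general
pattern has remained open. We solve it for every pattern with at least three
distinct letters. The method is to replace each long stretch of small parts
by a single symbol, which does not affect avoidance, and then to sum over
the resulting words.

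Put $[k]=\{1,\ldots,k\}$. A {\em word} is a finite sequence of positive
integers, and $\|w\|$ is the sum of the letters of $w$. A {\em composition}
of $n$ is a word with $\|w\|=n$. A {\em pattern} is a word whose set of
letters is $[d]$ for some $d\ge1$. A word {\em contains} the pattern $p$ if
it has a subsequence obtained from $p$ by a strictly increasing relabelling
of the letters, and it {\em avoids} $p$ otherwise. For example, $25477$
contains $1233$ and avoids $1234$. We write $c_p(n)$ for the number of
compositions of $n$ avoiding $p$, and $c_\B(n)$ for the number avoiding
every pattern in a set $\B$. The notation $a_n\simeq b_n$ means that
$a_n/b_n\to1$.

The number of permutations avoiding a permutation pattern grows at most
exponentially, by the theorem of Marcus and Tardos \cite{MT}, but the growth
rate is known for few patterns. For words of length $n$ over a fixed
alphabet, Regev \cite{Regev} found the asymptotics for the increasing
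patterns. Br\"and\'en and Mansour \cite{BM} used finite automata to obtain
an asymptotic formula $Cn^M(d-1)^n$ for every pattern. For compositions the
alphabet is infinite. The basic result there is the following, in which a
sequence is {\em P-recursive} if it satisfies a nontrivial linear recurrence
with polynomial coefficients.

\begin{theorem}[Savage, Wilf]\label{sw}
The sequence $c_p(n)$ is the same for all six permutations $p$ of length
three, and it is not P-recursive.
\end{theorem}

Their proof gives an explicit generating function, from which they also
derive the asymptotics for compositions with bounded parts. Heubach and
Mansour \cite{HM1} treated the patterns of length three with a repeated
letter, and Jel\'{\i}nek and Mansour \cite{JM} determined which short
patterns have equal counting sequences. The book \cite{HM2} surveys the
subject.

For $r\ge1$, let $\rho_r$ be the positive root of $x+\cdots+x^r=1$, and put
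$$
\varphi_r=\frac1{\rho_r},\qquad
\kappa_r=\Big(\sum_{i=1}^r i\rho_r^{\,i}\Big)^{-1},\qquad
e_s(y)=\sum_{i=0}^{s-1}\frac{y^i}{i!}.
$$
Thus $\varphi_2$ is the golden ratio. Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be a pattern with $r+1\ge3$ distinct letters, whose largest letter
occurs $\mu$ times. There is a constant $K_p\ge\kappa_r$ such that
$$
c_p(n)\simeq K_p\,\varphi_r^{\,n}\prod_{a>r}
e_\mu\big(\kappa_r n\varphi_r^{-a}\big)\qquad(n\to\infty).
$$
\end{theorem}

When $\mu=1$ the product equals $1$. In particular
$c_p(n)\simeq K_p\varphi_{d-1}^{\,n}$ for every permutation $p$ of length
$d\ge3$. When $\mu\ge2$ the product grows faster than any power of $n$.

\subsection{Organization of the paper}
Section \ref{prelim} contains two lemmas on avoiding words and the
definition of the skeleton of a composition. In Section \ref{series} we
reduce the asymptotics to a series over skeletons, prove Theorem \ref{main},
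and treat finite sets of patterns. In Section \ref{incr} we evaluate $K_p$
for the increasing patterns and turn to P-recursiveness. The last section
lists the cases that we have not resolved.

\section{Definitions and first lemmas}\label{prelim}
For $0<x<1$, the {\em weight at $x$} of a set $\W$ of words is
$\sum_{w\in\W}x^{\|w\|}$. A {\em factor} of a word is a possibly empty block
of consecutive letters. We write $S^*$ for the set of words with letters in
$S$.

The first lemma is a form of a result of Br\"and\'en and Mansour
\cite[Section 2]{BM}: the automaton accepting the avoiders of $p$ in $[k]^*$
has no cycles other than loops, and has at most $d-1$ loops at each
accepting state. We include a direct proof, by a pigeonhole argument of the
kind used by Klazar \cite{Klazar}.

\begin{lemma}\label{blocks}
Let $p$ have $d\ge2$ distinct letters, and let $k\ge d$. There is an $N$
such that every word in $[k]^*$ avoiding $p$ is a concatenation of $N$
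words, each with at most $d-1$ distinct letters.
\end{lemma}
\begin{proof}
Let $p$ have length $\ell$. Read the word from the left, and cut it whenever
the current piece acquires its $d$th distinct letter. If $\ell$ completed
pieces had the same set of letters, we could form an occurrence of $p$ by
taking one letter from each. Hence there are at most $(\ell-1)\binom kd$
completed pieces. Now split off the last letter of each of them, and pad
with empty words.
\end{proof}

The next lemma passes to the infinite alphabet.

\begin{lemma}\label{converge}
Let $p$ have $d\ge2$ distinct letters, let $\W$ be a set of words avoiding
$p$, and let $0<x<1$. Suppose there is a finite $Q\ge1$ such that, for every
set $S$ of $d-1$ letters, the words in $S^*$ that are factors of members of
$\W$ have weight at most $Q$. Then $\W$ has finite weight.
\end{lemma}
\begin{proof}
Choose $k\ge d$ with $\sum_{a>k}x^a\le1/(2Q)$. Given $w\in\W$, apply Lemma
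\ref{blocks} to the subsequence of its letters that are at most $k$. This
cuts $w$ into $N$ factors of the form
$$
y_0a_1y_1\cdots a_iy_i,
$$
where $a_1,\ldots,a_i>k$ and $y_0,\ldots,y_i\in S^*$ for some
$(d-1)$-subset $S$ of $[k]$. For a given $S$ the possible factors have
weight at most $Q\sum_{i\ge0}2^{-i}=2Q$. So $\W$ has weight at most
$\big(2Q\binom k{d-1}\big)^N$.
\end{proof}

\begin{corollary}\label{rate}
Let $\B$ be any nonempty set of patterns, and let $r+1\ge2$ be the least
number of distinct letters in a member of $\B$. Then
$c_\B(n)^{1/n}\to\varphi_r$.
\end{corollary}
\begin{proof}
Every word in $[r]^*$ avoids $\B$, which gives the lower bound. For
$x<\rho_r$, Lemma \ref{converge} applies with $Q=(1-x-\cdots-x^r)^{-1}$,
which gives the upper bound.
\end{proof}

Until the end of Section \ref{series}, the set $\B$ is finite and $r\ge2$.
We fix a pattern $p\in\B$ with $r+1$ distinct letters, and let $\mu$ be the
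multiplicity of its largest letter. We let $\ell$ be the greatest length of
a member of $\B$, and we drop the subscript from $\rho_r$, $\varphi_r$ and
$\kappa_r$.

\begin{definition}
The letters in $[r]$ are {\em small}, and the others are {\em large}. A word
in $[r]^*$ is {\em rich} if it has $(12\cdots r)^\ell$ as a subsequence. A
{\em run} of a word is a maximal factor of small letters. The {\em skeleton}
of a word with at least one rich run is obtained by replacing each rich run
by the symbol $*$. It has the form
$$
\sigma=u*g_1*g_2*\cdots*g_j*v,\qquad j=j(\sigma)\ge0,
$$
with $j+1$ stars. We call $u$ the {\em head}, $v$ the {\em tail}, and the
$g_i$ the {\em clusters} of $\sigma$. A cluster begins and ends with a large
letter, and its {\em base} is its least large letter. We put
$\|\sigma\|=\|ug_1\cdots g_jv\|$.
\end{definition}

A rich word has every word in $[r]^*$ of length at most $\ell$ as a
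subsequence. Two words with the same skeleton therefore have the same
subsequences of length at most $\ell$; they are congruent in the sense of
Simon \cite{Simon}. Hence either both avoid $\B$ or neither does. In the
first case we call the skeleton {\em admissible}.

\begin{example}
For $\B=\{1233\}$ we have $r=2$ and $\ell=4$. The word
$$
5\,(12)^4\,314\,(21)^5\,6\,(12)^4\,72
$$
has the admissible skeleton $5*314*6*72$. Its clusters have bases $3$ and
$6$.
\end{example}

Let $\HH$ be the set of words that avoid $\B$ and have no rich run. This set
is closed under taking factors. It contains the head, the tail and the
clusters of every admissible skeleton. Let $H(x)$ be the weight of $\HH$,
and let $R(x)$ be the weight of the rich words. Then
\begin{equation}\label{gf}
\sum_{n\ge0}c_\B(n)x^n=H(x)+\sum_\sigma x^{\|\sigma\|}R(x)^{j(\sigma)+1}.
\end{equation}
Here and below, $\sigma$ ranges over the admissible skeletons.

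\begin{lemma}\label{poor}
There is an $x_1\in(\rho,1)$ with $H(x_1)<\infty$. Moreover,
$$
R(\rho t)=\frac{\kappa}{1-t}+E(t),
$$
where $E$ is analytic in a disc about $0$ of radius greater than $1$.
\end{lemma}
\begin{proof}
Choose $x_1\in(\rho,1)$ so that
$$
\theta:=x_1+\cdots+x_1^{r-1}+x_1^{r+1}<1.
$$
If $|S|\le r$ and $S\ne[r]$, then $S^*$ has weight at most $1/(1-\theta)$ at
$x_1$.

Let $P(x)$ be the weight of the words in $[r]^*$ that are not rich. Match
such a word greedily against $(12\cdots r)^\ell$. The matched letters and
the gaps around them cut the word into at most $2r\ell$ pieces, each missing
a letter of $[r]$. Hence $P(x_1)<\infty$. No factor of a member of $\HH$ is
rich, so Lemma \ref{converge} gives $H(x_1)<\infty$.

Finally, $R(x)=(1-x-\cdots-x^r)^{-1}-P(x)$. By the triangle inequality, the
only zero of $1-x-\cdots-x^r$ in $|x|\le\rho$ is $\rho$. This zero is
simple, and its principal part is the one stated.
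\end{proof}

\begin{lemma}\label{few}
In an admissible skeleton, each large letter lies in at most $\mu-1$
clusters.
\end{lemma}
\begin{proof}
If $a$ lies in $\mu$ clusters, then a word with this skeleton has a
subsequence $y_0ay_1a\cdots ay_\mu$ with every $y_i$ rich. This contains
$p$, with $a$ in the role of $r+1$.
\end{proof}

\section{The skeleton series}\label{series}
Define
$$
\Psi(x,z)=\sum_\sigma x^{\|\sigma\|}\frac{z^{j(\sigma)}}{j(\sigma)!},
\qquad \Psi(z)=\Psi(\rho,z).
$$
The skeleton consisting of one star is admissible, so $\Psi(z)\ge1$ for
$z\ge0$.

For $a>r$, let $\gamma_a(x)$ be the weight of the words in $\HH$ that begin
and end with a large letter and have least large letter $a$. Cutting such a
word at an occurrence of $a$ gives
\begin{equation}\label{gamma}
x^a\le\gamma_a(x)\le H(x)^2x^a .
\end{equation}
The sequences of $j$ such words, of which $i_a$ have least large letter $a$,
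have weight $j!\prod_a\gamma_a(x)^{i_a}/i_a!$. By Lemma \ref{few} we obtain
\begin{equation}\label{upper}
\Psi(x,z)\le H(x)^2\prod_{a>r}e_\mu\big(z\gamma_a(x)\big)
\qquad(0<x\le x_1,\ z\ge0).
\end{equation}

We have $\log e_s(y)=(s-1)\log y+O(1)$ for $y\ge1$, and $\log e_s(y)=O(y)$
for $0\le y\le1$. Summing over $a$ shows that, for fixed $A>0$ and $0<x<1$,
\begin{equation}\label{product}
\log\prod_{a>r}e_s(Azx^a)=\frac{(s-1)\log^2z}{2\log(1/x)}+O(\log z)
\qquad(z\to\infty).
\end{equation}
In particular $\log\Psi(x_1,z)=O(\log^2z)$.

\begin{theorem}\label{transfer}
We have $c_\B(n)\simeq\kappa\,\varphi^n\,\Psi(\kappa n)$.
\end{theorem}
\begin{proof}
Let $b(m,j)=[t^m]R(\rho t)^{j+1}$. By \eqref{gf} and Lemma \ref{poor},
\begin{equation}\label{sum}
\rho^nc_\B(n)=o(1)+\sum_{\|\sigma\|\le n}
\rho^{\|\sigma\|}\,b\big(n-\|\sigma\|,j(\sigma)\big).
\end{equation}
In each term write $m=n-\|\sigma\|$ and $j=j(\sigma)$. Since
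$j\le\|\sigma\|$, we have $m+j\le n$.

We first discard the terms with $\|\sigma\|>\log^3n$. By Lemma \ref{poor}
there is a $D\ge\kappa$ with $b(m,0)\le D$ for all $m$. Hence
$$
b(m,j)\le D^{j+1}\binom{m+j}{j}\le D^{j+1}\frac{n^j}{j!}.
$$
The terms in question therefore add up to at most
$$
D\,(\rho/x_1)^{\log^3n}\,\Psi(x_1,Dn)=o(1).
$$
The same bound holds for the contribution of the skeletons with
$\|\sigma\|>\log^3n$ to $\kappa\Psi(\kappa n)$.

Now let $\|\sigma\|\le\log^3n$, and expand
$$
b(m,j)=\sum_{i=0}^{j+1}\binom{j+1}{i}\kappa^{j+1-i}\beta_i,
\qquad \beta_i=[t^m]\frac{E(t)^i}{(1-t)^{j+1-i}}.
$$
Uniformly in $\sigma$ we have $\beta_0=\binom{m+j}{j}=(1+o(1))n^j/j!$. Put
$$
M=\sum_{h\ge0}(h+1)\,\big|[t^h]E\big|<\infty .
$$
This norm is submultiplicative, so $\sum_h(h+1)|[t^h]E^i|\le M^i$. For large
$n$ it follows that
$$
|\beta_i|\le M^i\frac{n^{j-i}}{(j-i)!}\quad(1\le i\le j),
\qquad |\beta_{j+1}|\le\frac{M^{j+1}}{m+1}\le\frac{2M^{j+1}}{n}.
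$$
In both cases $|\beta_i|\le\big(2M(j+1)/n\big)^i\,n^j/j!$. The terms with
$i\ge1$ thus have total absolute value at most $\kappa^{j+1}n^j/j!$ times
$$
\Big(1+\frac{2M(j+1)}{\kappa n}\Big)^{j+1}-1=o(1).
$$
So $b(m,j)=(1+o(1))\,\kappa(\kappa n)^j/j!$, uniformly. Substituting in
\eqref{sum} and using $\Psi\ge1$ completes the proof.
\end{proof}

For a single pattern, a letter that occurs fewer than $\mu$ times cannot be
the largest letter of an occurrence. This makes $\Psi$ factor
asymptotically.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\B=\{p\}$, and write $H=H(\rho)$ and $\gamma_a=\gamma_a(\rho)$. In
this proof all implied constants depend only on $p$. For $k\ge r$ and $z>0$
put
$$
\Phi_k(z)=\prod_{r<a\le k}e_\mu(z\rho^a),\qquad
\Phi(z)=\prod_{a>r}e_\mu(z\rho^a).
$$
By Theorem \ref{transfer} it suffices to show that $\Psi(z)/\Phi(z)$ has a
finite limit, at least $1$, as $z\to\infty$.

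Let $\Psi_k(z)$ be the part of $\Psi(z)$ that comes from skeletons with all
letters in $[k]$. By Lemma \ref{few} it is a polynomial of degree at most
$(\mu-1)(k-r)$, which is the degree of $\Phi_k$. Hence $\Psi_k/\Phi_k$ has a
finite limit as $z\to\infty$.

Call a skeleton {\em $k$-plain} if its letters greater than $k$ occur only
as clusters of length one. Deleting these clusters from an admissible
$k$-plain skeleton, and merging the adjacent stars, leaves an admissible
skeleton with letters in $[k]$. Conversely, take an admissible skeleton with
letters in $[k]$. Insert one-letter clusters $a>k$ anywhere in its sequence
of clusters, using each $a$ at most $\mu-1$ times, as Lemma \ref{few}
requires. The result is admissible. Indeed, the largest letter of an
occurrence of $p$ appears $\mu$ times, so it is at most $k$, and the
occurrence would survive the deletion of the inserted letters. By the
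product rule for exponential generating functions, the admissible $k$-plain
skeletons contribute exactly
$$
\Psi_k(z)\,\Phi(z)/\Phi_k(z)
$$
to $\Psi(z)$. Taking $k=r$ gives $\Psi\ge\Phi$.

It remains to bound the other skeletons. A cluster of length at least two,
with base $a$ and largest letter $b$, has occurrences of $a$ and $b$ in
different positions, even if $a=b$. Cutting at these positions shows that
such clusters have weight at most $2H^3\rho^{a+b}$. Summing over $b\ge a$
gives $\gamma_a=\rho^a(1+O(\rho^a))$, and so
\begin{equation}\label{compare}
\prod_{a>r}e_\mu(z\gamma_a)\le
\Phi(z)\prod_{a>r}\big(\gamma_a\rho^{-a}\big)^{\mu-1}=O(\Phi(z)).
\end{equation}

There are two ways in which a skeleton can fail to be $k$-plain. The first
is that its head or tail has a letter greater than $k$. The members of $\HH$
with such a letter have weight at most $H^2\sum_{b>k}\rho^b=O(\rho^k)$.
Replacing a factor $H$ in \eqref{upper} by this quantity and using
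\eqref{compare}, we see that these skeletons contribute $O(\rho^k\Phi(z))$.

The second is that a cluster of length at least two has a letter greater
than $k$. Such clusters with base $a$ have weight
$\delta_a=O(\rho^{a+\max(a,k)})$. Requiring one of them to be present
replaces the factor $e_\mu(z\gamma_a)$ in \eqref{upper} by at most
$$
\sum_{i=1}^{\mu-1}\frac{z^i}{i!}\,i\,\delta_a\gamma_a^{i-1}
\le\mu\,\frac{\delta_a}{\gamma_a}\,e_\mu(z\gamma_a).
$$
By \eqref{gamma} we have $\sum_a\delta_a/\gamma_a=O(k\rho^k)$, so these
skeletons contribute $O(k\rho^k\Phi(z))$.

We have shown that
$$
0\le\frac{\Psi(z)}{\Phi(z)}-\frac{\Psi_k(z)}{\Phi_k(z)}=O(k\rho^k)
$$
uniformly in $z>0$. Thus $\Psi/\Phi$ is a uniform limit of functions with
finite limits at infinity, and so it has a finite limit itself.
\end{proof}

\begin{example}
With $\varphi=(1+\sqrt5)/2$ and $\kappa=\varphi/\sqrt5$, we have
$$
c_{1123}(n)\simeq K_{1123}\,\varphi^n,\qquad
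c_{1233}(n)\simeq K_{1233}\,\varphi^n\prod_{a\ge3}(1+\kappa n\varphi^{-a}).
$$
These two patterns are related by reversal and complementation, so they are
avoided by equally many words of each length over each finite alphabet.
\end{example}

We return to a finite set $\B$ with $r\ge2$. Call an integer $s\ge0$ {\em
attainable} if for every $k\ge1$ there is an admissible skeleton
$$
*\,a_1*a_2*\cdots*a_{sk}\,*
$$
in which each of the letters $r+1,\ldots,r+k$ occurs $s$ times. Zero is
attainable, and by Lemma \ref{few} no $s\ge\mu$ is. Let $\nu$ be the largest
attainable integer.

\begin{theorem}\label{sets}
If $\nu=0$, then $c_\B(n)\simeq Kn^m\varphi^n$ for some $K>0$ and some
integer $m\ge0$. If $\nu\ge1$, then
$$
c_\B(n)=\varphi^n\exp\Big(\frac{\nu\log^2n}{2\log\varphi}
+O(\log n\log\log n)\Big).
$$
\end{theorem}
\begin{proof}
Choose $k_0$ such that no admissible skeleton of the displayed form exists
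for $s=\nu+1$ and $k=k_0$. Then in any admissible skeleton, fewer than $k_0$
letters are the base of more than $\nu$ clusters. Otherwise we could keep
$\nu+1$ clusters for each of $k_0$ such letters, reduce each kept cluster to
its base, and delete the head, the tail and all other clusters. An
increasing relabelling of the large letters would then give the excluded
skeleton.

Writing $\gamma_a=\gamma_a(\rho)$, the argument for \eqref{upper} now gives
$$
\Psi(z)\le H(\rho)^2
\Big(1+\sum_{a>r}\big(e_\mu(z\gamma_a)-1\big)\Big)^{k_0}
\prod_{a>r}e_{\nu+1}(z\gamma_a).
$$
By \eqref{gamma} the middle factor is a polynomial in $z$. If $\nu=0$, then
$\Psi$ has nonnegative coefficients and is bounded by a polynomial for
$z>0$. It is therefore a polynomial, and Theorem \ref{transfer} gives the
first statement.

If $\nu\ge1$, then \eqref{gamma} and \eqref{product} give the required upper
bound on $\Psi$. For the lower bound take $k=\lfloor\log_\varphi z\rfloor$.
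Since $\nu$ is attainable,
\begin{align*}
\Psi(z)&\ge\frac{z^{\nu k}}{(\nu k)!}\,\rho^{\nu(rk+k(k+1)/2)}\\
&=\exp\Big(\frac{\nu\log^2z}{2\log\varphi}+O(\log z\log\log z)\Big).
\end{align*}
Again Theorem \ref{transfer} completes the proof.
\end{proof}

All values of $\nu$ and $m$ occur. A single pattern has $\nu=\mu-1$. If $\B$
consists of $12\cdots r(r+1)(r+1)$ and all permutations of length $r+m+1$,
then an admissible skeleton has at most $m$ distinct large letters, each in
at most one cluster. As $*(r+1)*\cdots*(r+m)*$ is admissible, $\Psi$ has
degree exactly $m$.

\section{Increasing patterns and P-recursiveness}\label{incr}
For the increasing patterns the constant in Theorem \ref{main} can be
evaluated. We use the Schur functions $s_\lambda$ and the numbers
$f^\lambda$ of standard tableaux, as in \cite[Chapter 7]{Stanley}.

\begin{theorem}\label{constant}
For $r\ge2$ and $p=12\cdots(r+1)$ we have
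$$
c_p(n)\simeq\kappa_r\,\varphi_r^{\,n}
\prod_{i=1}^r\prod_{j\ge1}\frac1{1-\rho_r^{\,i+j-1}}.
$$
\end{theorem}
\begin{proof}
Here $\mu=1$, so every admissible skeleton has exactly one star. Hence
$\Psi$ and $\Psi_k$ are constants, and
$K_p=\kappa\lim_{k\to\infty}\Psi_k$. Let $C_k(x)$ be the weight of the
avoiders in $[k]^*$. Restricting \eqref{gf} to $[k]^*$ and using Lemma
\ref{poor}, we get
$$
\Psi_k=\lim_{x\to\rho^-}(1-x-\cdots-x^r)\,C_k(x).
$$
Apply the Robinson--Schensted--Knuth correspondence to the reversed words.
With $y_i=x^i$, it gives
$C_k(x)=\sum_\lambda f^\lambda s_\lambda(y_1,\ldots,y_k)$, summed over the
partitions with at most $r$ parts. For such a partition, Laplace expansion
of $\det(y_i^{\lambda_j+k-j})$ along its first $r$ columns gives
$$
s_\lambda(y_1,\ldots,y_k)=\sum_S s_\lambda(y_i:i\in S)
\prod_{i\in S,\ j\in[k]\setminus S}\frac{y_i}{y_i-y_j},
$$
where $S$ ranges over the $r$-subsets of $[k]$. Also
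$\sum_\lambda f^\lambda s_\lambda(y_i:i\in S)=(1-\sum_{i\in S}y_i)^{-1}$.
For $0<x<\rho$ we thus have
$$
C_k(x)=\sum_S\frac1{1-\sum_{i\in S}x^i}
\prod_{i\in S,\ j\in[k]\setminus S}\frac1{1-x^{j-i}}.
$$
Only the term $S=[r]$ is singular at $\rho$. Hence
$\Psi_k=\prod_{i\le r<j\le k}(1-\rho^{j-i})^{-1}$, and it remains to reindex
and let $k\to\infty$.
\end{proof}

For $r=2$ the constant is approximately $18.94$. The double product
parallels the product of the hook lengths $i+j-1$ in Regev's formula for
words \cite{Regev}.

We next extend the second assertion of Theorem \ref{sw}. A sequence is
P-recursive exactly when its generating function satisfies a nontrivial
linear differential equation with polynomial coefficients
\cite[Section 6.4]{Stanley}. Such a function has only finitely many
singularities. We also need two known facts about a power series with
integer coefficients.
\begin{itemize}
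\item If its radius of convergence is $1$, then it is rational or has the
unit circle as a natural boundary. This is the P\'olya--Carlson theorem
\cite{Carlson}.
\item If its radius of convergence is positive and its coefficients are
P-recursive, then it satisfies a linear differential equation with only
regular singular points. This is the theorem of Chudnovsky and Katz on
$G$-functions; see \cite{Andre,Garoufalidis}.
\end{itemize}

\begin{theorem}\label{nonp}
Let $p$ be a pattern of length at least two, with $d$ distinct letters. The
sequence $c_p(n)$ is not P-recursive in each of the following cases:
\begin{itemize}
\item[(i)] $d\le2$;
\item[(ii)] the largest letter of $p$ is repeated;
\item[(iii)] $d\ge4$, and $p$ or its reversal equals $q\,(d-1)\,d$, where
$q$ is any pattern with $d-2$ distinct letters.
\end{itemize}
\end{theorem}
\begin{proof}
Put $C(x)=\sum_nc_p(n)x^n$.

(i) Some pattern with two distinct letters contains $p$. By Corollary
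\ref{rate}, the radius of convergence of $C$ is therefore at least $1$.
Either all strictly increasing or all strictly decreasing words avoid $p$.
So $c_p(n)$ is at least the number of partitions of $n$ into distinct parts,
which grows faster than any power of $n$. Thus the radius is $1$ and $C$ is
not rational, so $C$ has a natural boundary.

(ii) By (i) we may assume $d\ge3$. Put $\rho=\rho_{d-1}$. If $c_p(n)$ were
P-recursive, regularity at $\rho$ would give $C(x)=O((\rho-x)^{-A})$ as
$x\to\rho^-$, for some $A$. Taking $x=\rho(1-1/n)$ in
$c_p(n)\le C(x)x^{-n}$ would give $c_p(n)=O(n^A\rho^{-n})$. This contradicts
Theorem \ref{main} and \eqref{product}.

(iii) Reversal preserves $c_p(n)$, so let $p=q\,(d-1)\,d$. Put
$T(x)=x+\cdots+x^{d-2}$ and $\zeta=\rho_{d-2}$. We show that $C$ has
infinitely many poles in $|x|<\zeta$.

Let $\W$ be the set of avoiders of $p$ that do not have $q$ itself, without
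relabelling, as a subsequence. Let $W(x)$ be its weight, and fix
$0<x<\zeta$. By greedy matching against $q$, a factor of a member of $\W$
splits into boundedly many pieces, each missing a letter of $[d-2]$. Since
$d\ge4$, we have $x+x^2<1$. So a set $S$ of at most $d-1$ letters that
misses a letter of $[d-2]$ satisfies
$$
\sum_{i\in S}x^i\le x+\cdots+x^{d-3}+x^{d-1}+x^d<T(x)<1.
$$
Lemma \ref{converge} now shows that $W(x)<\infty$.

Write each avoider outside $\W$ as $uv$, where $u$ is the shortest prefix
having $q$ as a subsequence. Let $b(u)\ge d-1$ be the least last letter of
an occurrence of the pattern $q\,(d-1)$ in $u$, with $b(u)=\infty$ if there
is no occurrence. Given such a prefix $u$ avoiding $p$, the word $uv$ avoids
$p$ if and only if the letters of $v$ exceeding $d-2$ are weakly decreasing
and at most $b(u)$. Both conditions are clearly necessary. Conversely, the
last two letters of an occurrence of $p$ increase and exceed $d-2$. The
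first condition therefore forces all but the last letter of the occurrence
into $u$. The second then forces the last letter into $u$ as well, which is
impossible.

Let $U_b(x)$ be the weight of the prefixes $u$ with $b(u)=b$. Each prefix is
a member of $\W$ followed by the last letter of $q$, so
$\sum_bU_b(x)\le W(x)$. We obtain
\begin{equation}\label{mero}
C(x)=W(x)+\frac1{1-T(x)}\sum_{d-1\le b\le\infty}U_b(x)
\prod_{a=d-1}^{b}\Big(1-\frac{x^a}{1-T(x)}\Big)^{-1}.
\end{equation}
On a compact subset of $|x|<\zeta$, the function $1-T$ has no zero and
$x^a/(1-T)$ tends to zero geometrically in $a$. Hence \eqref{mero} continues
$C$ meromorphically to this disc.

For $m\ge d-1$, let $\xi=\xi_m\in(0,\zeta)$ be the root of $T(x)+x^m=1$.
These roots are distinct. At $x=\xi$ the factor with index $a$ in
\eqref{mero} is $(1-\xi^{a-m})^{-1}$, which is singular only for $a=m$. As
$x\to\xi$, the function $\big(1-x^m/(1-T)\big)C$ therefore tends to
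$$
\xi^{-m}\prod_{a=d-1}^{m-1}\frac1{1-\xi^{a-m}}\ \cdot
\sum_{m\le b\le\infty}U_b(\xi)\prod_{a=m+1}^{b}\frac1{1-\xi^{a-m}}.
$$
The finite product in front is nonzero. The terms of the sum are
nonnegative, and the term $b=\infty$ is positive because $b(q)=\infty$. So
every $\xi_m$ is a pole of $C$.
\end{proof}

Together with Theorem \ref{sw}, this shows that no monotone permutation of
length at least two has a P-recursive counting sequence.

\section{Open problems}
Theorem \ref{nonp} does not cover all patterns. Our proof of (iii) depends
on the position of the two largest letters, which makes the terms of each
residue have the same sign. For a pattern such as $1324$ we cannot rule out
cancellation.

\begin{problem}
Is there a pattern $p$ of length at least two for which $c_p(n)$ is
P-recursive?
\end{problem}

Patterns with two distinct letters lie outside Theorem \ref{main}. For them
we have shown only that $c_p(n)$ is superpolynomial and subexponential. For
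instance, $c_{12}(n)$ is the number of partitions of $n$.

\begin{problem}
Find the asymptotics of $\log c_p(n)$ for all patterns $p$ with two distinct
letters.
\end{problem}

\end{document}
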